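\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ee}{\mathbf e}
\newcommand{\vep}{\varepsilon}
\newcommand{\bk}{\backslash}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
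\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Exceptional Lengths of Punctured Covers]{On Exceptional Lengths of Punctured Covers of the Modular Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontorovich and Zhang showed that, for a punctured, Zariski dense cover of the modular surface, at most $O(N^{1-\eta})$ admissible integers up to $N$ fail to be traces. We lower this bound to $O(N^\vep)$ for every finite cover. For all punctured, Zariski dense covers, including those of infinite area, we prove a power saving along every polynomial sequence.
\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be a subgroup of $\SL_2(\Z)$, so that $\G\bk\bH$ covers the modular surface. An element of trace $t$, with $|t|>2$, gives a closed geodesic of length $2\operatorname{arccosh}(|t|/2)$. To know which lengths occur, one must therefore know the set $\cT(\G)$ of traces. Following Kontorovich and Zhang \cite{KZ}, call an integer {\bf admissible} if it lies in $\cT(\G)$ modulo every $q\ge1$. Our subject is the {\bf exceptional set}
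$$
\cE(\G):=\{t\in\Z:\ |t|>2,\ t\text{ is admissible},\ t\notin\cT(\G)\}.
$$
Two examples indicate what is at stake.

\medskip\noindent
{\bf Example 1:} In the principal congruence subgroup $\cK(q)$ of $\SL_2(\Z)$, all traces are $2\bmod q^2$. The matrices $\mat10q1\mat1{qx}01$ realize all of these values, so there are no exceptions. Most finite index subgroups, however, are not congruence subgroups, and one cannot tell from residues whether a matrix of given trace belongs to such a group.

\medskip\noindent
{\bf Example 2:} Rickards and Stange \cite{RS} consider the semigroup of matrices $\mat abcd\in\G_1(4)$ with nonnegative entries and Kronecker symbol $(\frac ab)=1$. It behaves much like a subgroup of index two. Every integer is locally a first coordinate in the orbit of the vector $(2,3)$, and yet no square occurs. Quadratic and quartic families are likewise missing from the curvatures of many Apollonian packings \cite{HKRS}. In these neighboring problems, then, there are $\gg N^{1/2}$ exceptions up to $N$.

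\medskip
A cover is {\bf punctured} if $\G$ contains a parabolic element. The main theorem of \cite{KZ}, proved by the orbital circle method, is that for punctured, Zariski dense $\G$ there is some $\eta>0$ with
\begin{equation}\label{eq:KZ}
\#\cE(\G)\cap[-N,N]\ll N^{1-\eta}.
\end{equation}
We know of no better general bound in the literature, even for finite covers. It leaves ample room for families like those of Example 2. Our first result replaces the exponent by $\vep$ for finite covers.

\begin{thm}\label{thm:finite}
Let $\G$ be any finite index subgroup of $\SL_2(\Z)$. Then for every $\vep>0$,
$$
\#\cE(\G)\cap[-N,N]\ \ll_{\G,\vep}\ N^\vep.
$$
\end{thm}

In geometric terms, a finite cover has about $e^{L/2}$ distinct lengths up to $L$, and these agree with the lengths of its congruence closure with $O(e^{\vep L})$ exceptions.

The second result applies to every cover treated in \cite{KZ}, however thin.

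\begin{thm}\label{thm:poly}
Let $\G<\SL_2(\Z)$ be punctured and Zariski dense, and let $\ff\in\Z[x]$ be nonconstant. There is an $\eta>0$ such that, for every interval $I$ of length $N\ge1$,
$$
\#\{m\in I\cap\Z:\ \ff(m)\in\cE(\G)\}\ \ll_{\G,\ff}\ N^{1-\eta}.
$$
\end{thm}

The case $\ff(x)=x$ is \eqref{eq:KZ}. In higher degree, the theorem shows that the traces of a punctured, Zariski dense group have no polynomial family of exceptions.

\begin{rmk}
We do not prove that $\cE(\G)$ is finite, the property called length-saturation in \cite{KZ}. Nor do we obtain the exponent $\vep$ in infinite area; the finiteness of the covering group is essential in \S\ref{sec:hecke}. Unlike \cite{KZ}, we treat only the trace among linear forms, and our constants are ineffective because we use Siegel's theorem.
\end{rmk}

\subsection{Methods}\

As observed in \cite{KZ}, a parabolic element places whole arithmetic progressions inside $\cT(\G)$. We sieve $\cE(\G)$ by these progressions.

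For a finite cover, one expects the progressions to remove a positive proportion of the residues modulo a large prime $\ell$. This alone cannot beat $N^{1/2}$, as the squares show. So we first fix $t$ modulo $J$ auxiliary primes $p_1,\dots,p_J$, at a cost of $N^\vep$. Each modulus $p_i\ell$ then has a chance to remove a given residue mod $\ell$. We prove that these $J$ chances are nearly pairwise independent. Among the residues for which $t^2-4$ is a square, only a proportion $O(1/J)$ survives, and a form of Gallagher's larger sieve \cite{Ga} finishes the proof.

The independence compares the cover with its conjugates by $\diag(1,p_i)$. For a fixed prime, independence of this kind goes back to Serre, Thompson and Berger \cite{Be}, and it is exploited by Calegari, Dimitrov and Tang \cite{CDT}. We need it for primes as large as a power of $N$. We show that any correlation is carried by a single Laplace eigenfunction on the Hecke correspondence. An Atkin--Lehner involution moves its constant term to a cusp where the $p_i$ act by multiplication modulo $c$. After averaging over the $p_i$, only Dirichlet characters of bounded order remain. These are controlled by a fixed Hecke correspondence, to which we apply an argument modeled on the solution of the congruence subgroup problem \cite{Me,BMS}.

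For Theorem \ref{thm:poly}, we need primes $\ell$ in prescribed progressions for which $\ff(x)\equiv r\pmod\ell$ is soluble. The only obstruction turns out to be a quadratic character. We arrange that this character is odd, and evade it by using a parabolic element together with its inverse. This step is unavailable in a semigroup.

\subsection*{Outline}\

In \S\ref{sec:prelim} we treat the local conditions and set up the sieve. The spectral estimates are in \S\ref{sec:spec}, and the character sum estimates in \S\ref{sec:char}. Theorem \ref{thm:finite} is proved in \S\ref{sec:finite}. Theorem \ref{thm:poly} is proved in \S\ref{sec:poly}, which depends only on \S\ref{sec:local}.

\subsection*{Notation}\

We put $u(x)=\mat1x01$ and $\bar u(x)=\mat10x1$. Column vectors are written $v=(a,c)$, and $\ee=(1,0)$. The symbol $\E$ denotes an average, and $|X|$ is the Hilbert--Schmidt norm of a matrix $X$. Implied constants may depend on $\G$, and in \S\ref{sec:poly} also on $\ff$.

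\section{Preliminaries}\label{sec:prelim}

\subsection{Local Conditions}\label{sec:local}\

Let $\G$ be punctured and Zariski dense. Conjugating in $\SL_2(\Z)$, we arrange that $u(P)\in\G$ for some $P\ge1$. By strong approximation \cite{MVW}, the closure $\overline\G$ of $\G$ in $\SL_2(\widehat\Z)$ contains the kernel of reduction modulo some $M_0$. Any multiple of $M_0$ will also do. We take $12P\mid M_0$ and set
$$
M:=M_0^5.
$$

\begin{lem}\label{lem:type}
For each admissible $t$ there is a $\gamma_0=\mat{a_0}{b_0}{c_0}{d_0}\in\G$ such that $\tr\gamma_0\equiv t\pmod M$, and $c_*:=\gcd(c_0,M)$ divides $M_0^4$.
\end{lem}
\begin{proof}
By compactness, some element of $\overline\G$ has trace $t$. Let $p^k\|M_0$ with $k\ge1$, and let $\mat abcd$ be the component of this element at $p$. We may alter the component within its class mod $p^k$. Conjugation by $\bar u(x)$, for $x\in\{0,\pm p^k\}$, replaces $c$ by $c+x(a-d)-x^2b$. If these three numbers are all divisible by $p^{4k+1}$, then $p^{2k}$ divides $b$ and $c$, and we instead replace $b,c$ by $bc/p^k,p^k$. Either way, we keep the trace and obtain a lower left entry not divisible by $p^{4k+1}$. Do this for each $p\mid M_0$, and approximate modulo $M$.
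\end{proof}

We take $\gamma_0$ from a fixed finite set of representatives mod $M$, and call it a {\bf type} of $t$.

\begin{lem}\label{lem:crit}
Let $t$ have type $\gamma_0$. Suppose that $\gamma\in\G$ is congruent to $\gamma_0$ mod $M$ and has first column $(a,c_*m)$. Then $m$ is coprime to $M$. If $m\mid a^2-ta+1$, then $t\in\cT(\G)$.
\end{lem}
\begin{proof}
The first claim holds because $c_*m\equiv c_0\pmod M$ and $M_0\mid M/c_*$. Modulo $m$ we have $\tr\gamma\equiv a+a^{-1}\equiv t$, so $\tr\gamma\equiv t\pmod{Mm}$. Since $Pc_*\mid M$, we can solve $t=\tr(\gamma u(Px))=\tr\gamma+Pc_*mx$ for $x\in\Z$.
\end{proof}

\subsection{Characters at Primes}\

Call a primitive Dirichlet character $\chi$ {\bf $(\eta,y)$-biased} if $|\sum_{y<p\le2y}\chi(p)|\ge\eta y/\log y$. The following is a standard application of Linnik's amplification.

\begin{lem}\label{lem:bias}
Fix $\eta,A>0$ and an integer $K\ge1$. There are $O_{\eta,K}((\log y)^{2K})$ $(\eta,y)$-biased characters of conductor at most $y^K$. For $y$ large, the nontrivial ones have conductor exceeding $(\log y)^A$.
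\end{lem}
\begin{proof}
The large sieve \cite[Theorem 7.13]{IK}, applied to $(\sum_p\chi(p))^{2K}$, bounds the sum of $|\sum_p\chi(p)|^{4K}$ over these characters by $O_K(y^{2K}(y/\log y)^{2K})$. This gives the first claim. The second is the Siegel--Walfisz theorem.
\end{proof}

\subsection{Setup of the Sieve}\label{sec:setup}\

From here through \S\ref{sec:finite}, $\G$ has finite index. Let $\G^\flat$ be its normal core in $\SL_2(\Z)$. We choose $P$ and $M_0$ to work for $\G^\flat$, and hence for $\G$, with $[\SL_2(\Z):\G^\flat]^2\mid M_0$. Put
$$
\G':=\G^\flat\cap\cK(M),\qquad G:=\cK(M)/\G',
$$
and let $\phi:\cK(M)\to G$ be the quotient map. Then $|G|^2\mid M$, and we have the following facts.
\begin{enumerate}
\item[(F1)] The map $\phi$ is trivial on parabolic elements, since these are conjugate in $\SL_2(\Z)$ to powers of $u(M)$.
\item[(F2)] Every congruence subgroup $\Delta<\cK(M)$ has $\phi(\Delta)=G$, by the choice of $M_0$.
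\item[(F3)] There is a $\lambda_0>0$ such that, for every congruence subgroup $\Delta<\cK(M)$, the Laplace spectrum of $(\Delta\cap\G')\bk\bH$ lies in $\{0\}\cup[\lambda_0,\infty)$. This is the uniform spectral gap \cite{BV,BGS} for $\G'$; see also \cite[\S3.1]{KZ}.
\end{enumerate}

Two primitive vectors that are congruent mod $q$ lie in the same $\cK(q)$-orbit. All descriptions of orbits below follow from this standard fact. In particular, given a type $\gamma_0$, any primitive $v\equiv\gamma_0\ee\pmod M$ can be written as $v=\gamma\gamma_0\ee$ with $\gamma\in\cK(M)$. We set
$$
F(v):=\phi(\gamma)\in G,
$$
which is well defined by (F1). It satisfies $F(\gamma v)=\phi(\gamma)F(v)$ for $\gamma\in\cK(M)$. If $F(v)=1$, then $v$ is the first column of an element of $\G$ congruent to $\gamma_0$ mod $M$. We write $F_0$ for the same function with $\gamma_0$ replaced by the identity. By (F1),
\begin{equation}\label{eq:periodic}
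F_0(a+Mc,c)=F_0(a,c)=F_0(a,c+Ma).
\end{equation}

Let $y$ be a growing parameter, and
$$
S:=\{p\text{ prime}:\ y<p\le2y,\ p\equiv-1\ (\mathrm{mod}\ M)\}.
$$
Fix a type $\gamma_0$, distinct primes $p_1,\dots,p_J\in S$ with product $\Pi$, and a unit $\tau\bmod\Pi$. Consider pairs $(\ell,x)$, where $\ell>2y$ is a prime with $c_*\ell\equiv-c_0\pmod M$, and $x$ is a unit mod $\ell$. We say that $(\ell,x)$ {\bf survives} if $F(a,c_*\ell p_i)\neq1$ for every $i\le J$ and every integer $a$ with
\begin{equation}\label{eq:aclass}
a\equiv a_0\ (\mathrm{mod}\ M),\qquad a\equiv\tau\ (\mathrm{mod}\ \Pi),\qquad a\equiv x\ (\mathrm{mod}\ \ell).
\end{equation}
Our main estimate says that few pairs survive.

\begin{thm}\label{thm:survive}
For each $J\ge1$ there is an integer $K\ge2J$ such that, as $y\to\infty$, all but $o(|S|^J)$ tuples $(p_1,\dots,p_J)\in S^J$ have the following property. The $p_i$ are distinct, and for all $\gamma_0$, all $\tau$ and all $Y\ge y^K$,
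$$
\#\{(\ell,x)\text{ surviving}:\ Y<\ell\le2Y\}\ \ll\ \frac1J\cdot\frac{Y^2}{\log Y}.
$$
The implied constant depends only on $\G$.
\end{thm}

\section{Spectral Technical Estimates}\label{sec:spec}

\subsection{Counting Cusps}\

Let $\Delta<\cK(M)$ have finite index. Let $\sigma$ be a finite dimensional unitary representation of $\Delta$ on a space $U$, with finite image and trivial on parabolic elements. A {\bf section} is a function $f:\bH\to U$ with $f(\gamma z)=\sigma(\gamma)f(z)$ for $\gamma\in\Delta$. The spectrum of the Laplacian on square integrable sections is discrete below $1/4$; see \cite{Iw} for the background used here.

For a primitive vector $v=(a,c)$, put $H_v(z)=\operatorname{Im}z/|cz-a|^2$. The horoballs $\{H_v>1\}$ are disjoint as $v$ runs over a $\Delta$-orbit. Let $w_v$ be the width of the cusp $a/c$ of $\Delta$, and $\Delta_\infty$ the stabilizer of $\ee$. If $f$ is a square integrable eigensection with eigenvalue $s(1-s)$, where $1/2<s\le1$, then its mean over the closed horocycle $H_v=h$ has the form $f_vh^{1-s}$. This defines the {\bf constant term} $f_v\in U$, and $f_{\gamma v}=\sigma(\gamma)f_v$.

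\begin{lem}\label{lem:count}
There are weights $I_Z(c)\ge0$, for $Z\ge1$ and integers $c\ne0$, which are supported on $|c|\ll Z$, satisfy
\begin{equation}\label{eq:weights}
I_Z(c)\ll Z^{-1/2}|c|^{-3/2},\qquad I_Z(c)\gg Z^{-2}\quad(|c|\le Z),
\end{equation}
and have the following property for all $\Delta$ and $\sigma$. Let $\cO=\Delta v_0$ be an orbit of primitive vectors not containing $\pm\ee$. Let $X:\cO\to U$ satisfy $X(\gamma v)=\sigma(\gamma)X(v)$, let $X'\in U$, and assume that $|X|,|X'|\le1$. Suppose that the spectrum in $[0,\lambda]$, where $0<\lambda\le3/16$, consists of one simple eigenvalue $s(1-s)$, with eigensection $f$ of mean square one. Then
$$
\sum_{v=(a,c)\in\Delta_\infty\bk\cO}I_Z(c)\langle X(v),X'\rangle
=\frac{w_{v_0}w_\ee\,\mathfrak h_Z(s)}{\vol(\Delta\bk\bH)}\langle X(v_0),f_{v_0}\rangle\langle f_\ee,X'\rangle
+O\big(\sqrt{w_{v_0}w_\ee}\,Z^{-2\lambda}\big),
$$
where $\mathfrak h_Z(s)\asymp Z^{2s-2}$ depends only on $Z$ and $s$. If there is no spectrum in $[0,\lambda]$, the same holds without the main term. All implied constants are absolute.
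\end{lem}
\begin{proof}
Put $E_X(z)=\sum_{v\in\cO}X(v)\mathbf 1_{[1,2]}(H_v(z))$. Define $E_{X'}$ in the same way from the function $\gamma\ee\mapsto\sigma(\gamma)X'$. Then $\|E_X\|^2\le w_{v_0}$ and $\|E_{X'}\|^2\le w_\ee$. Let $A_R$ be the operator averaging over hyperbolic balls of radius $R$, where $e^R=CZ^2$ and $C$ is a large absolute constant.

Unfolding shows that $\langle A_RE_X,E_{X'}\rangle$ is the sum in the statement, if $I_Z(c)$ is the measure of
$$
\{(z,z'):\ \operatorname{Im}z\in[1,2],\ H_v(z')\in[1,2],\ d(z,z')\le R\}
$$
divided by the area of a ball. Translate so that $a/c=0$, and write $z'=-1/(c^2\zeta)$. Then $H_v(z')=\operatorname{Im}\zeta$, and
$$
2\cosh d(z,z')=2+\frac{|c^2z\zeta+1|^2}{c^2\operatorname{Im}z\operatorname{Im}\zeta}\asymp c^2|z|^2|\zeta|^2 .
$$
In the two strips, the region $|z||\zeta|\le L$ is empty for $L<1$ and has measure $O(L^{3/2})$ in general. Its measure is $\gg1$ for $L\ge5$. This gives the stated properties of $I_Z$.

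On spectral parameter $s$, the operator $A_R$ acts by the average of the spherical function over a ball. This is $\asymp e^{(s-1)R}$ for $3/4\le s\le1$. Over the spectrum above $\lambda$, its modulus is at most its value at the eigenvalue $\lambda$, which is $O(e^{-\lambda R})$. Finally,
$$
\langle E_X,f\rangle=w_{v_0}\langle X(v_0),f_{v_0}\rangle\int_1^2h^{-1-s}\,dh,
$$
and similarly for $E_{X'}$. The formula follows on projecting onto $f$.
\end{proof}

\subsection{Small Eigenvalues on Hecke Correspondences}\label{sec:hecke}\

Let $\rho$ be a nontrivial irreducible unitary representation of $G$, of dimension $d_\rho$. We abbreviate $\rho(\phi(\gamma))$ to $\rho(\gamma)$. Let $p_1\neq p_2$ lie in $S$, and put $n=p_1p_2$ and $\alpha_i=\diag(1,p_i)$. Define
\begin{align*}
\Lambda&:=\alpha_1^{-1}\cK(M)\alpha_1\cap\alpha_2^{-1}\cK(M)\alpha_2=\left\{\mat abcd\in\cK(M):n\mid b\right\},\\
\Lambda_1&:=\{\gamma\in\Lambda:a\equiv1\ (\mathrm{mod}\ n)\}=\{\gamma\in\Lambda:\tr\gamma\equiv2\ (\mathrm{mod}\ n)\}.
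\end{align*}
Set $\rho_i(\gamma)=\rho(\alpha_i\gamma\alpha_i^{-1})$, and let $\Lambda$ act on $d_\rho\times d_\rho$ matrices by
$$
\sigma(\gamma)X=\rho_1(\gamma)X\rho_2(\gamma)^{-1}.
$$
We fix a positive $\lambda_*<\min(\lambda_0,3/16)$, small enough in terms of $\G$ for the next two lemmas. For a congruence subgroup $\Delta<\Lambda$, let $\cV(\Delta)$ be the span of the eigensections of $\sigma|_\Delta$ with eigenvalue at most $\lambda_*$. In this subsection, $L^p$-norms are taken for the probability measure.

\begin{lem}\label{lem:dimone}
We have $\dim\cV(\Delta)\le1$. If $f\in\cV(\Delta)$ and $\|f\|_2=1$, then $|\det f|\gg1$ on at least half of $\Delta\bk\bH$.
\end{lem}
\begin{proof}
Put $\eta=\lambda_*^{1/2}$, and let $f\in\cV(\Delta)$ have norm one, so that $\|\nabla f\|_2\le\eta$. The map $X\mapsto X^*X/|X|$ is Lipschitz, being homogeneous of degree one and smooth away from $0$. Hence $Q=f^*f/|f|$ satisfies $\|\nabla Q\|_2\ll\eta$. Also
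$$
Q(\gamma z)=\rho_2(\gamma)Q(z)\rho_2(\gamma)^{-1}.
$$
So $Q$ is a function on a surface isometric to $(\alpha_2\Delta\alpha_2^{-1}\cap\G')\bk\bH$. By (F3), it is within $O(\eta)$ of its mean in $L^2$. By (F2) and Schur's lemma, that mean is scalar. Since $\tr Q=|f|$ has norm one, we get $\||f|-1\|_2\ll\eta$ and $\|Q-I/d_\rho\|_2\ll\eta$. Therefore
\begin{equation}\label{eq:unitary}
\|f^*f-I/d_\rho\|_1\ll\eta.
\end{equation}
In particular, outside a set of measure $O(\eta)$, all singular values of $f$ are at least $(2d_\rho)^{-1/2}$. This proves the second claim.

Suppose now that $f_1,f_2\in\cV(\Delta)$ are orthonormal. Polarizing \eqref{eq:unitary} gives $\|f_1^*f_2\|_1\ll\eta$. But the bound on singular values gives $|f_1^*f_2|\gg1$ outside a set of measure $O(\eta)$. This is impossible for small $\lambda_*$.
\end{proof}

\begin{lem}\label{lem:eigen}
If $r$ is squarefree and coprime to $Mn$, and $\Lambda\cap\cK(nr)<\Delta<\Lambda_1$, then $\cV(\Delta)=\cV(\Lambda_1)$. Suppose that this space is spanned by $f$, with $\|f\|_2=1$. Then:
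\begin{enumerate}
\item[(i)] There is a character $\psi$ mod $n$, with $\psi^2=1$, such that $f(\gamma z)=\psi(a)\sigma(\gamma)f(z)$ for all $\gamma=\mat abcd\in\Lambda$.
\item[(ii)] We have $|f_v|\ll1$ for every primitive $v=(a,c)$ with $a$ coprime to $n$.
\item[(iii)] We have $|f_\ee|\le|f_{v'}|$, where $v'=(-n,M)$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Lambda$ acts on $\cV(\Lambda\cap\cK(nr))$ by $f\mapsto\sigma(\gamma)^{-1}f\circ\gamma$. If this space is nonzero, it is a line, and the action is by a character of $\Lambda/(\Lambda\cap\cK(nr))$. This quotient is the product of $\SL_2(\Z/r)$ and the lower triangular subgroup of $\SL_2(\Z/n)$. As $nr$ is coprime to $6$, each of its characters has the form $\psi(a)$ with $\psi$ a character mod $n$. Such a character is trivial on $\Lambda_1$. This proves the first claim, and (i) apart from the order of $\psi$.

Put $k=d_\rho|G|$, a divisor of $M$, and $D=(\det f)^{|G|}|f|^{1-k}$. Then $D(\gamma z)=\psi(a)^kD(z)$ for $\gamma\in\Lambda$. As before, $\|\nabla D\|_2\ll\lambda_*^{1/2}$, while $\|D\|_2\gg1$ by Lemma \ref{lem:dimone}. By (F3), the mean of $D$ over $\Lambda_1\bk\bH$ is nonzero. Hence $\psi^k=1$. Since $\gcd(M,p_i-1)=2$, we get $\psi^2=1$.

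For (ii), note that $|f|$ is $\Lambda$-invariant and that the cusp $v$ of $\Lambda$ has width $Mn$. Integrating $|f|^2$ over $\{H_v>1\}$ gives
$$
Mn|f_v|^2\int_1^\infty h^{-2s}\,dh\le\vol(\Lambda\bk\bH)\ll n .
$$

For (iii), choose $B'$ with $nB'\equiv-1\pmod{M^2}$, and put $B=-(1+nB')/M$. Let
$$
W=\begin{pmatrix}-n&nB\\M&nB'\end{pmatrix},\qquad
g_1=\begin{pmatrix}-p_2&B\\M&p_1B'\end{pmatrix},\qquad
g_2=\begin{pmatrix}-p_1&B\\M&p_2B'\end{pmatrix}.
$$
Then $\det W=n$, the $g_i$ lie in $\cK(M)$, and
$$
\alpha_1W=p_1g_1\alpha_2,\qquad\alpha_2W=p_2g_2\alpha_1.
$$
Thus $W$ normalizes $\Lambda$ and $\Lambda_1$. Moreover $\rho_1(W\gamma W^{-1})=\rho(g_1)\rho_2(\gamma)\rho(g_1)^{-1}$, and likewise with the indices exchanged. It follows that
$$
f^\sharp(z):=\big(\rho(g_1)^{-1}f(Wz)\rho(g_2)\big)^*
$$
is again an element of $\cV(\Lambda_1)$ of norm one. So it is a unimodular multiple of $f$. Since $W\ee=v'$ and $H_{v'}(Wz)=H_\ee(z)/n$, we obtain $|f_\ee|=|f^\sharp_\ee|=n^{s-1}|f_{v'}|\le|f_{v'}|$.
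\end{proof}

\subsection{Passing to the Opposite Cusp}\

From here through \S\ref{sec:char}, sums over $c$ run over nonzero multiples of $M$. Put
$$
\cA_c:=\{a\in(\Z/Mc)^\times:a\equiv1\ (\mathrm{mod}\ M)\},\qquad\nu(c):=|\cA_c|\,I_Z(c).
$$
By \eqref{eq:weights}, for every $q\ge1$ we have
\begin{equation}\label{eq:nu}
\sum_{c\equiv0\,(q)}\nu(c)\ll\frac1q.
\end{equation}
The letters $\Phi,\Phi'$ will denote matrix entries of $\rho\circ F_0$. By \eqref{eq:periodic}, $\Phi(\cdot,c)$ is a function on the group $\cA_c$.

\begin{lem}\label{lem:opposite}
Let $f$ and $\psi$ be as in Lemma \ref{lem:eigen}, and let $s(1-s)$ be the eigenvalue. Then
$$
Z^{2s-2}|f_\ee|^2\ll\max_{\Phi,\Phi'}|\cS|+n^{1/2}Z^{-2\lambda_*},
$$
where
\begin{equation}\label{eq:Sdef}
\cS:=\sum_{\gcd(c,n)=1}\nu(c)\psi(c)\,\E_{a\in\cA_c}\Phi(-p_2a,c)\overline{\Phi'(-p_1a,c)}.
\end{equation}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:count} to the representation $\psi\sigma$ of $\Lambda$ and the orbit $\Lambda v'$. This orbit consists of the primitive vectors $v=(-na,c)$ with $(a,c)\equiv\ee\pmod M$, and passing to the quotient by $\Lambda_\infty$ reduces $a$ mod $Mc$. Since $\alpha_1v=p_1(-p_2a,c)$ and $\alpha_2v=p_2(-p_1a,c)$, the function
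$$
X(v)=\psi(c)\,\rho(F_0(-p_2a,c))\,T\,\rho(F_0(-p_1a,c))^{-1}
$$
is equivariant for any matrix $T$. Choose $T$ and $X'$ of norm one, so that $f_{v'}$ and $f_\ee$ are nonnegative multiples of $X(v')$ and $X'$.

We have $w_{v'}=M$, $w_\ee=Mn$ and $\vol(\Lambda\bk\bH)\asymp n$. So the main term is $\asymp Z^{2s-2}|f_{v'}||f_\ee|$, which is at least $Z^{2s-2}|f_\ee|^2$ by Lemma \ref{lem:eigen}(iii). The left side is a bounded linear combination of the sums \eqref{eq:Sdef}.
\end{proof}

\section{Character Sum Technical Estimates}\label{sec:char}

\subsection{Characters of Bounded Order}\

We begin with an algebraic statement. Its proof adapts the use of Dirichlet's theorem in \cite{Me,BMS}.

\begin{lem}\label{lem:mennicke}
Given $k,L\ge1$, there is a prime $m>L$, with $m\equiv1\pmod M$, having the following property. Put $\beta=\diag(m,1)$. For each $1\le j\le k$, the representations $\gamma\mapsto\rho(\gamma)$ and $\gamma\mapsto\rho(\beta^j\gamma\beta^{-j})$ of $\cK(M)\cap\G_0(m^j)$ are inequivalent.
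\end{lem}
\begin{proof}
Suppose not, and put $k'=k!\,|G|!$. For each prime $m>L$ with $m\equiv1\pmod M$, we then have $\rho(\beta^j\gamma\beta^{-j})=X\rho(\gamma)X^{-1}$ for some $j\le k$ and some $X$. By (F2), conjugation by $X$ permutes $\rho(G)$, so $X^{k'/j}$ centralizes $\rho(G)$. Iterating, we get $\rho(\beta^{k'}\gamma\beta^{-k'})=\rho(\gamma)$ on $\cK(M)\cap\G_0(m^{k'})$. In terms of first columns,
\begin{equation}\label{eq:inv}
\rho(F_0(a,cm^{k'}))=\rho(F_0(a,c))\qquad\text{whenever }m\nmid a.
\end{equation}

Let $(a,c)$ be the first column of an element of $\cK(M^2k')$, with $c\ne0$. Choose a prime $r\equiv-a\pmod{Mc}$. Then $r\equiv-1\pmod{M^2k'}$, so $r\equiv3\pmod4$ and $\gcd(r-1,k')\le2$. Every unit mod $r$ is therefore a $k'$-th power up to sign. Hence we can find a prime $m$ as above, with $m\neq r$, such that $cm^{k'}\equiv\pm M\pmod{Mr}$. By \eqref{eq:periodic} and \eqref{eq:inv}, the function $\rho\circ F_0$ takes the same value at
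$$
(a,c),\quad(-r,c),\quad(-r,cm^{k'}),\quad(-r,\pm M),\quad(1,\pm M),\quad(1,0).
$$
Thus $\rho$ is trivial on $\cK(M^2k')$. This contradicts (F2).
\end{proof}

Expand $\Phi(a,c)=\sum_\chi\widehat\Phi_c(\chi)\chi(a)$ in the characters of $\cA_c$. By Parseval, $\sum_\chi|\widehat\Phi_c(\chi)|^2\le1$.

\begin{lem}\label{lem:bounded}
For each fixed $k\ge1$, we have
$$
\sum_c\nu(c)\sum_{\chi^k=1}|\widehat\Phi_c(\chi)|^2\to0\qquad(Z\to\infty).
$$
\end{lem}
\begin{proof}
Fix $L$, and take $m>L$ from Lemma \ref{lem:mennicke}, applied with $kL$ in place of $k$. The multiples $c$ of $m$ contribute $O(1/L)$, by \eqref{eq:nu}. For the other $c$, Parseval gives
$$
\sum_{\chi^k=1}|\widehat\Phi_c(\chi)|^2\le\E_{a\in\cA_c}\Big|\frac1L\sum_{i=1}^L\Phi(m^{ki}a,c)\Big|^2.
$$
On opening the square, the diagonal contributes $O(1/L)$. Up to conjugation, each off-diagonal term gives a sum
$$
\sum_{m\nmid c}\nu(c)\,\E_{a\in\cA_c}\Phi(m^ja,c)\overline{\Phi(a,c)},\qquad1\le j\le kL.
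$$
This is the sum in Lemma \ref{lem:count} for the group $\cK(M)\cap\G_0(m^j)$, acting on matrices by $X\mapsto\rho(\beta^j\gamma\beta^{-j})X\rho(\gamma)^{-1}$. The orbit consists of the primitive $v\equiv\ee\pmod M$ with $m\nmid c$. The function is $X(v)=\rho(F_0(\beta^jv))\,T\,\rho(F_0(v))^{-1}$, and $T,X'$ are matrix units.

By (F2), Lemma \ref{lem:mennicke} and Schur's lemma, this representation has no invariant vector. So its spectrum is bounded away from zero, and the sum tends to $0$. Now let $L\to\infty$.
\end{proof}

\subsection{Averaging over the Primes}\

Fix an integer $K\ge1/\lambda_*$. For $p_1\ne p_2$ in $S$, define
$$
\fb(p_1,p_2):=\max_\rho\ y^{K(2s-2)}|f_\ee|^2,
$$
with $f$ and $s$ as in Lemma \ref{lem:opposite}. Representations with $\cV(\Lambda_1)=0$ are omitted, and an empty maximum is $0$.

\begin{thm}\label{thm:average}
As $y\to\infty$, the mean of $\fb(p_1,p_2)$ over $p_1\ne p_2$ in $S$ tends to $0$.
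\end{thm}
\begin{proof}
Take $Z=y^K$ in Lemma \ref{lem:opposite}; the error term is $O(1/y)$. We have $\psi=(\frac\cdot{p_1})^{\epsilon_1}(\frac\cdot{p_2})^{\epsilon_2}$ with $\epsilon_i\in\{0,1\}$. There are boundedly many choices of $\rho,\Phi,\Phi',\epsilon_1,\epsilon_2$. So it suffices to fix one, and to show that the mean square of $\cS$ tends to $0$.

Extend each character of $\cA_c$ to a Dirichlet character mod $M|c|$. Put $\theta_c=\widehat\Phi_c\overline{\widehat\Phi'_c}$, so that $\sum_\chi|\theta_c(\chi)|\le1$. Then
$$
\cS=\sum_c\nu(c)\sum_\chi\theta_c(\chi)\cdot\bar\chi(-p_1)\Big(\frac c{p_1}\Big)^{\epsilon_1}\cdot\chi(-p_2)\Big(\frac c{p_2}\Big)^{\epsilon_2}.
$$
We use this formula to define $\cS$ also for $p_1=p_2$. Open the square, and bound the average over $p_1$ by $1$. This gives
\begin{equation}\label{eq:meansq}
\E_{p_1,p_2\in S}|\cS|^2\le\sum_{c,c'}\nu(c)\nu(c')\sum_{\chi,\chi'}|\theta_c(\chi)\theta_{c'}(\chi')|\,\big|\E_{p\in S}\,\xi(p)\big|,
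\end{equation}
where $\xi=\chi\overline{\chi'}(\frac{cc'}\cdot)^{\epsilon_2}$. By quadratic reciprocity, $\xi$ is a Dirichlet character mod $M|cc'|\ll y^{2K}$. We detect the condition $p\equiv-1\pmod M$ by characters $\omega$ mod $M$. Fix $\eta>0$ and $L\ge1$, and distinguish three cases.

{\bf Case 1:} No $\xi\omega$ is induced by an $(\eta,y)$-biased character. Only $O_K(1)$ primes in $(y,2y]$ divide the modulus, so these terms contribute $O(\eta)+o(1)$.

{\bf Case 2:} Some $\xi\omega$ is induced by a nontrivial biased character, of conductor $q$. Then $q\mid Mcc'$. By \eqref{eq:nu} and the divisor bound, the pairs $(c,c')$ with this property have total weight $O(q^{-1/2})$. By Lemma \ref{lem:bias}, the sum of $q^{-1/2}$ over all such characters is $o(1)$.

{\bf Case 3:} Some $\xi\omega$ is principal. Then $(\chi\overline{\chi'})^2$ has conductor dividing $M$. So the conductor of $\chi^2$ divides both $Mc$ and $Mc'$. By \eqref{eq:nu}, the pairs with $\gcd(c,c')>L$ have weight $O(1/L)$. For the other pairs, $\chi^k=1$ with $k=2(ML)!$. These contribute $o(1)$, by Cauchy--Schwarz and Lemma \ref{lem:bounded}.

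Thus \eqref{eq:meansq} is $O(\eta+1/L)+o(1)$, with $\eta$ and $L$ arbitrary.
\end{proof}

\section{Finite Cover Analysis}\label{sec:finite}

\subsection{Few Residues Survive}\

\begin{proof}[Proof of Theorem \ref{thm:survive}]
Take $K=\lceil J/\lambda_*\rceil$. By Theorem \ref{thm:average}, all but $o(|S|^J)$ tuples consist of distinct primes with $\fb(p_i,p_j)\le J^{-2}$ for all $i\ne j$. Fix such a tuple, along with $\gamma_0$, $\tau$ and $Y\ge y^K$. Put $Z=2c_*Y$ and $\alpha_i=\diag(1,p_i)$.

For squarefree $q$ coprime to $M\Pi$, let
\begin{align*}
\Delta_q&:=\left\{\mat abcd\in\cK(M):\ a\equiv1,\ b\equiv0\ (\mathrm{mod}\ \Pi),\ q\mid c\right\},\\
\cO_q&:=\{(a,c)\text{ primitive}:\ (a,c)\equiv(a_0,-c_0)\ (\mathrm{mod}\ M),\ a\equiv\tau\ (\mathrm{mod}\ \Pi),\ q\mid c\}.
\end{align*}
The set $\cO_q$ is a single $\Delta_q$-orbit. It does not contain $\pm\ee$, since $M\nmid c_0$. The widths of $\Delta_q$ at $\ee$ and at the points of $\cO_q$ equal $M\Pi$. In particular $\Delta_\infty=\langle u(M\Pi)\rangle$ does not depend on $q$. Also
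$$
\vol(\Delta_1\bk\bH)\asymp\Pi^2,\qquad\delta(q):=[\Delta_1:\Delta_q]^{-1}=\prod_{p\mid q}\frac1{p+1}.
$$
For $v\in\cO_1$, the vectors $\alpha_iv$ are primitive and congruent to $\gamma_0\ee$ mod $M$. We measure how far the $F(\alpha_iv)$ are from being equidistributed in $G$ by
$$
V(v):=\sum_{\rho\neq1}\Big|\frac1J\sum_{i=1}^J\rho(F(\alpha_iv))\Big|^2,
$$
the sum being over the nontrivial irreducible representations.

For $i\ne j$, apply Lemma \ref{lem:count} to $\Delta_q$ and the representation $\sigma$ of \S\ref{sec:hecke} attached to $(p_i,p_j)$. We take $X(v)=\rho(F(\alpha_iv))\rho(F(\alpha_jv))^{-1}$ and $X'=I$, both of bounded norm. By Lemma \ref{lem:eigen}, the small eigensection $f$, if there is one, is the same for all $q$. Moreover $\langle X(v),f_v\rangle$ is constant on $\cO_1$. Therefore
\begin{equation}\label{eq:corr}
\sum_{v\in\Delta_\infty\bk\cO_q}I_Z(c)\big\langle\rho(F(\alpha_iv)),\rho(F(\alpha_jv))\big\rangle=\delta(q)B_{ij}+O(\Pi Z^{-2\lambda_*}),
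\end{equation}
with $B_{ij}$ independent of $q$. Either $B_{ij}=0$, or by Lemma \ref{lem:eigen}(ii) and $Z\ge y^K$,
$$
B_{ij}\ll Z^{2s-2}|f_\ee|\le\fb(p_i,p_j)^{1/2}\le1/J.
$$
For $i=j$, we use the trivial representation and (F3) to get \eqref{eq:corr} with $B_{ii}\ll1$. Summing over $i$, $j$ and $\rho$ gives
\begin{equation}\label{eq:typeI}
\sum_{\substack{v\in\Delta_\infty\bk\cO_1\\q\mid c}}I_Z(c)V(v)=\delta(q)B+O(\Pi Z^{-2\lambda_*}),\qquad B\ll1/J.
\end{equation}

Now insert Selberg's sieve weights \cite[\S6.5]{IK}, supported on squarefree $q\le D:=Y^{\lambda_*/4}$ coprime to $M\Pi$. These are real numbers $\xi_q$, with $\xi_1=1$ and $|\xi_q|\le1$, such that
$$
\sum_{q,q'}\xi_q\xi_{q'}\delta([q,q'])=\Big(\sum_q\frac1q\Big)^{-1}\ll\frac1{\log Y}.
$$
Since $\Pi\le2^JY^{\lambda_*}$, we deduce from \eqref{eq:typeI} that, for $y$ large in terms of $J$,
\begin{equation}\label{eq:sifted}
\sum_{v\in\Delta_\infty\bk\cO_1}\Big(\sum_{q\mid c}\xi_q\Big)^2I_Z(c)V(v)\ll\frac1{J\log Y}+2^JY^{-\lambda_*/2}\ll\frac1{J\log Y}.
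\end{equation}

Let $(\ell,x)$ survive, with $Y<\ell\le2Y$. Choose $a$ as in \eqref{eq:aclass}, and put $v=(a,c_*\ell)\in\cO_1$. Distinct pairs give distinct classes mod $\Delta_\infty$. At $v$ the sieve weight is $1$, and $I_Z(c_*\ell)\gg Y^{-2}$. Every $g\ne1$ in $G$ satisfies $\sum_{\rho\ne1}d_\rho\tr\rho(g)=-1$. Averaging this over $g=F(\alpha_iv)$ shows that $V(v)\gg1$. All terms of \eqref{eq:sifted} are nonnegative, so the theorem follows.
\end{proof}

\subsection{The Larger Sieve}\

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix $0<\vep<1$. Let $J$ be a constant, to be chosen in terms of $\G$ and $\vep$. Take $K$ from Theorem \ref{thm:survive}, and put $y=N^{\vep/(2K)}$. Let $\mathcal Y$ be the set of powers of $2$ in $[N^{\vep/2},N^\vep/2]$.

Let $2<|t|\le N$. Say that a prime $p$ {\bf splits} if $(\frac{t^2-4}p)=1$. Call $t$ {\bf regular} if, for each $Y\in\mathcal Y\cup\{y\}$ and each reduced class mod $M$, at least a third of the primes of $(Y,2Y]$ in that class split.

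Let $\chi_t$ be the character of the real quadratic field $\Q(\sqrt{t^2-4})$. If $t$ is not regular, then $\chi_t\omega$ is induced by an $(\eta,Y)$-biased character, for some $Y$ and some $\omega$ mod $M$. Here $\eta>0$ depends only on $M$. By Lemma \ref{lem:bias}, this leaves $(\log N)^{O(1)}$ possible fields. Each field accounts for $O(\log N)$ values of $t$, since $t$ is the trace of one of its units. So we may discard the irregular $t$.

Let $t\in\cE(\G)$ be regular. At least $3^{-J}|S|^J$ tuples in $S^J$ consist of split primes. For large $N$, one of them satisfies the conclusion of Theorem \ref{thm:survive}. Attach to $t$ this tuple, a root $\tau$ of $\tau^2-t\tau+1\equiv0\pmod\Pi$, and a type $\gamma_0$. There are $O((2y)^{2J})=O(N^\vep)$ possibilities for these data. It remains to bound the set $\cE'$ of regular exceptions with given data.

Let $\ell$ run over the primes with $c_*\ell\equiv-c_0\pmod M$ in the intervals $(Y,2Y]$, $Y\in\mathcal Y$. This congruence defines a nonempty union of reduced classes mod $M$. Put
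$$
\cB_\ell:=\{x+x^{-1}\bmod\ell:\ (\ell,x)\text{ survives}\}.
$$
Theorem \ref{thm:survive} gives
\begin{equation}\label{eq:Bsmall}
\sum_\ell\frac{|\cB_\ell|\log\ell}{\ell^2}\ll\frac{\vep\log N}J.
\end{equation}

If $t\in\cE'$ and $\ell$ splits, we claim that $t\bmod\ell$ lies in $\cB_\ell$. Indeed, let $x$ be a root of $x^2-tx+1$ mod $\ell$. Any $a$ as in \eqref{eq:aclass} satisfies $\ell p_i\mid a^2-ta+1$. If $F(a,c_*\ell p_i)=1$ for some $i$, then $t\in\cT(\G)$ by Lemma \ref{lem:crit}, which is false. So $(\ell,x)$ survives.

Let $n(\ell,r)$ be the number of $t\in\cE'$ with $t\equiv r\pmod\ell$. By the claim and regularity,
\begin{equation}\label{eq:lower}
|\cE'|\,\vep\log N\ll\sum_\ell\frac{\log\ell}\ell\sum_{r\in\cB_\ell}n(\ell,r).
\end{equation}
On the other hand, as in \cite{Ga},
\begin{equation}\label{eq:upper}
\sum_\ell\log\ell\sum_{r\bmod\ell}n(\ell,r)^2=\sum_{t,t'\in\cE'}\ \sum_{\ell\mid t-t'}\log\ell\ll|\cE'|N^\vep+|\cE'|^2\log N.
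\end{equation}
Apply Cauchy--Schwarz to \eqref{eq:lower}, and insert \eqref{eq:Bsmall} and \eqref{eq:upper}. We obtain
$$
|\cE'|\le\frac{C}{\vep J}\big(N^\vep+|\cE'|\big),
$$
with $C$ depending only on $\G$. Choosing $J\ge2C/\vep$ gives $|\cE'|\le N^\vep$. Hence there are $O_\vep(N^{2\vep})$ exceptions in all.
\end{proof}

\section{Polynomial Analysis}\label{sec:poly}

We return to an arbitrary punctured, Zariski dense $\G$, and prove Theorem \ref{thm:poly}. Let $k=\deg\ff$. Write $a_g,b_g,c_g,d_g$ for the entries of a matrix $g$. Fix $w\in\G$ with $c_w\ne0$, and take $M_0$ in \S\ref{sec:local} to be divisible by $c_w$. It suffices to count those $m$ for which $\ff(m)$ is an exception of a given type $\gamma_0$.

\subsection{Progressions of Traces}\

For $g\in\G$ with $g\equiv\gamma_0w^{-1}\pmod M$ and $c=c_g\neq0$, put
$$
q_g:=\frac{M|cc_w|}{c_*},\qquad e_g:=\frac{ca_w+d_gc_w}{c_*},\qquad r(c):=-\frac c{c_w}-\frac{c_w}c.
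$$

\begin{lem}\label{lem:prog}
The integers $e_g$ and $q_g$ are coprime. If $\ell\equiv\pm e_g\pmod{q_g}$ is prime, then every $t\equiv r(c)\pmod\ell$ of type $\gamma_0$ lies in $\cT(\G)$.
\end{lem}
\begin{proof}
The lower left entry of $gw$ is $c_*e_g$. So $e_g$ is coprime to $M$, by Lemma \ref{lem:crit}. A prime dividing $c$ but not $M$ divides neither $d_g$ nor $c_w$. This gives the first claim.

The matrix $\gamma=g\,u(Mx)\,w$ is congruent to $\gamma_0$ mod $M$, and $c_\gamma=c_*e_g+Mcc_wx$. We can therefore choose $x\in\Z$ with $c_\gamma=\pm c_*\ell$. The identity $ca_\gamma-a_gc_\gamma=-c_w$ shows that $a_\gamma+a_\gamma^{-1}\equiv r(c)\pmod\ell$. Now apply Lemma \ref{lem:crit}.
\end{proof}

The freedom to use either sign in Lemma \ref{lem:prog} is exploited through the next lemma.

\begin{lem}\label{lem:field}
There exist $g_0\in\G$ with $g_0\equiv\gamma_0w^{-1}\pmod M$ and $c_{g_0}\ne0$, a multiple $Q$ of $M$, and a sign, with the following property. Let $c\equiv c_{g_0}\pmod Q$ have this sign, with $|c|$ large. Then $\ff(x)-r(c)$ is irreducible. Moreover, in the field $L_c$ generated by one of its roots, the maximal abelian subfield is $\Q$ or imaginary quadratic.
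\end{lem}
\begin{proof}
Choose a prime $p>k$, with $p\equiv-1\pmod k$, dividing neither $M$ nor the leading coefficient of $\ff$. If $p\|c$, then $r(c)$ has valuation $-1$ at $p$. By the Newton polygon, $L_c$ then has degree $k$ and is totally ramified at $p$. An abelian subfield is totally and tamely ramified at $p$, so its degree divides $\gcd(k,p-1)$, which is at most $2$.

Since $p\nmid M_0$, there is a $g_1\in\G$ with $g_1\equiv\gamma_0w^{-1}\pmod M$ and $p\|c_{g_1}$. Put $w_1=w\,u(Mp^2)\,w^{-1}$. The matrices $g_1u(Mp^2x)w_1$ share these two properties, and their lower left entries fill a residue class.

Now regard $c$ as an indeterminate. The extension of $\Q(c)$ generated by a root of $\ff(x)-r(c)$ has degree $k$ and is totally ramified at $c=\infty$. Hence each of its quadratic subextensions is generated by $\sqrt{h(c)}$, for a polynomial $h$ of odd degree. There is at most one such subextension, as the product of two such polynomials has even degree.

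Schinzel's form of Hilbert's irreducibility theorem \cite{Sch} says that a polynomial irreducible over $\Q(c)$ stays irreducible along some arithmetic progression of integers $c$. By a linear substitution, this progression may be taken inside the residue class above. Apply this to a generator of the splitting field. We get $g_0$ and $Q$, with $Mp^2\mid Q$, such that the Galois group is preserved on specializing to any large $c\equiv c_{g_0}\pmod Q$. For these $c$, the only possible quadratic subfield of $L_c$ is $\Q(\sqrt{h(c)})$. If $h$ exists, we choose the sign of $c$ so that $h(c)<0$.
\end{proof}

Next we need many matrices $g$. The construction is a version of Beardon's argument \cite{Bea} that a cusp forces the critical exponent above $1/2$.

\begin{lem}\label{lem:many}
There is a $\kappa>0$ such that, for all large $T$, there is a set $\cG\subset\G$ of matrices $g\equiv g_0\pmod Q$ with the following properties. Each $c_g$ has the sign given by Lemma \ref{lem:field}, and $T^\kappa\le|c_g|\le T$. The pairs $(c_g,\ d_g\bmod Mc_g)$ are distinct, and $\sum_{g\in\cG}1/|c_g|\ge T^\kappa$.
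\end{lem}
\begin{proof}
Write $w_2=w\,u(Q)\,w^{-1}=\mat{a_2}{b_2}{c_2}{d_2}$, so that $c_2\ne0$. Right multiplication by $u(Qx)w_2$ changes $c=c_g$ and $\theta=d_g/c_g$ to
$$
c'=cc_2\zeta,\qquad\theta'=\frac{d_2}{c_2}-\frac1{c_2^2\zeta},\qquad\text{where }\zeta=Qx+\theta+\frac{a_2}{c_2}.
$$
Starting from $g_0$, perform $j$ such steps with $X_0\le|x|\le X_1$. If the constant $X_0$ is large, then at every step $|\theta'-d_2/c_2|<1/4$ and $2\le|c'/c|\le C|x|$, with $C$ independent of $X_1$. Also $c'/c$ has the sign of $c_2x$.

The value of $\theta'$ determines $Qx+\theta$, and hence both $x$ and $\theta$. So the final value of $\theta$, even modulo $M$, determines the whole sequence of steps. Choose the sign of the last $x$ to give $c$ the required sign. If $X_1$ is a large constant, then
$$
\sum_g\frac1{|c_g|}\gg\Big(\sum_{X_0\le|x|\le X_1}\frac1{C|x|}\Big)^j\ge2^j.
$$
Finally, take $j$ maximal with $|c_{g_0}|(CX_1)^j\le T$.
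\end{proof}

\subsection{The Large Sieve}\

\begin{lem}\label{lem:cheb}
There is an $A>0$ such that, for large $T$, all $Y\ge T^A$ and all $g\in\cG$, the number of primes $T^2<\ell\le Y$ with $\ell\equiv\pm e_g\pmod{q_g}$, and for which $\ff(x)\equiv r(c_g)\pmod\ell$ is soluble, is
$$
\gg_\vep\frac{Y}{|c_g|\,T^\vep\log Y}.
$$
\end{lem}
\begin{proof}
Write $L=L_{c_g}$ and $q=q_g\asymp|c_g|$. The group $H=\operatorname{Gal}(L(\zeta_q)/L)$ is the subgroup of $(\Z/q)^\times$ fixing $L\cap\Q(\zeta_q)$. By Lemma \ref{lem:field}, $H$ is either the whole group or the kernel of an odd quadratic character. So it contains one of $\pm e_g$.

We use the Chebotarev theorem of Thorner and Zaman \cite[Theorem 1.4]{TZ}. Consider an abelian extension, with group $H$, of a field $L$ of bounded degree. Suppose that $Y$ exceeds a large constant, and a suitable fixed power of the discriminant of $L$ times the largest norm of a conductor of a character of $H$. Then the number of prime ideals of norm at most $Y$ with given Frobenius element is
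$$
\gg\big(\operatorname{Li}(Y)-\operatorname{Li}(Y^\beta)\big)/|H|.
$$
Here $\beta$ is a possible exceptional zero of the $L$-function of a real character of $H$, and its term is omitted if there is none.

In our case the discriminant and the norms of the conductors are $T^{O(1)}$. Also $\beta$ is a zero of the Dedekind zeta function of a field of degree at most $2k$ and discriminant $T^{O(1)}$. By Stark \cite{St}, either $1-\beta\gg1/\log T$, or $\beta$ is a zero of the zeta function of a quadratic subfield. So $1-\beta\gg_\vep T^{-\vep}$ by Siegel's theorem.

We thus obtain $\gg_\vep Y/(qT^\vep\log Y)$ prime ideals of norm $\equiv\pm e_g\pmod q$. Only $O(Y^{1/2}+T^2)$ of them have degree above one or norm at most $T^2$. Each of the others has prime norm $\ell$ and gives a root of $\ff(x)-r(c_g)$ mod $\ell$. Each $\ell$ arises at most $k$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
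We may assume that $N$ is large. Put $Y=N^{1/2}=T^A$. For a prime $T^2<\ell\le Y$, let $\Omega_\ell$ be the set of residues $m\bmod\ell$ such that $\ff(m)\equiv r(c_g)\pmod\ell$ for some $g\in\cG$ with $\ell\equiv\pm e_g\pmod{q_g}$. By Lemma \ref{lem:prog}, if $\ff(m)$ is an exception of type $\gamma_0$, then $m$ avoids every $\Omega_\ell$.

The identity
$$
r(c)-r(c')=-\frac{(c-c')(cc'-c_w^2)}{cc'c_w}
$$
shows that distinct values of $c_g$ give distinct residues $r(c_g)$ mod $\ell$. For given $c_g$, the classes $e_g\bmod q_g$ are distinct by Lemma \ref{lem:many}, so at most two of them are $\pm\ell$. Lemmas \ref{lem:many} and \ref{lem:cheb} now give
$$
\sum_\ell\frac{|\Omega_\ell|}\ell\ \ge\ \frac1Y\sum_\ell|\Omega_\ell|\ \gg_\vep\ \frac1{T^\vep\log Y}\sum_{g\in\cG}\frac1{|c_g|}\ \gg\ T^{\kappa/2},
$$
on taking $\vep=\kappa/4$. By the large sieve \cite[Theorem 7.14]{IK}, the number of $m\in I$ avoiding every $\Omega_\ell$ is
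$$
\ll(N+Y^2)\,T^{-\kappa/2}\ll N^{1-\kappa/(4A)}.
$$
Summing over the finitely many types completes the proof.
\end{proof}

\begin{thebibliography}{HKRS}

\bibitem[BMS]{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967).

\bibitem[Bea]{Bea} A. F. Beardon, \emph{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. 18 (1968).

\bibitem[Ber]{Be} G. Berger, \emph{Hecke operators on noncongruence subgroups}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994).

\bibitem[BGS]{BGS} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Generalization of Selberg's $3/16$ theorem and affine sieve}, Acta Math. 207 (2011).

\bibitem[BV]{BV} J. Bourgain and P. Varj\'u, \emph{Expansion in $\SL_d(\Z/q\Z)$, $q$ arbitrary}, Invent. Math. 188 (2012).

\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, arXiv:2109.09040.

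\bibitem[Ga]{Ga} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. 18 (1971).

\bibitem[HKRS]{HKRS} S. Haag, C. Kertzer, J. Rickards and K. E. Stange, \emph{The local-global conjecture for Apollonian circle packings is false}, Ann. of Math. 200 (2024).

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[KZ]{KZ} A. Kontorovich and X. Zhang, \emph{On length sets of subarithmetic hyperbolic manifolds}, arXiv:2201.10955.

\bibitem[MVW]{MVW} C. R. Matthews, L. N. Vaserstein and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. 48 (1984).

\bibitem[Me]{Me} J. Mennicke, \emph{On Ihara's modular group}, Invent. Math. 4 (1967).

\bibitem[RS]{RS} J. Rickards and K. E. Stange, \emph{Reciprocity obstructions in semigroup orbits in $\SL(2,\Z)$}, Duke Math. J. 174 (2025).

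\bibitem[Sch]{Sch} A. Schinzel, \emph{On Hilbert's irreducibility theorem}, Ann. Polon. Math. 16 (1965).

\bibitem[St]{St} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974).

\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{A unified and improved Chebotarev density theorem}, Algebra Number Theory 13 (2019).

\end{thebibliography}

\end{document}
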